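\documentclass[oneside]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal approximation of every target]{Optimal approximation of every target\\ by values of generic polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for almost every indefinite quadratic form $Q$ in $n\ge 3$ variables there is a constant $C$ such that, for \emph{every} real $\xi$, the inequality $|Q(x)-\xi|\le C\|x\|^{-(n-2)}$ has infinitely many integral solutions. The exponent is best possible. The theorem of Ghosh, Gorodnik and Nevo and its extensions reach this exponent when the target is fixed before the form is chosen, whereas the bounds of Ghosh--Kelmer and Kelmer--Yu for all targets give half of it. We prove the same result, with the exponent $(n-md)/m$, for almost every system of $m$ forms of degree $d\ge2$ in $n>md$ variables that has a non-singular real zero. Solutions occur in every range $T\le\|x\|\le T^{\sigma}$ with $T$ large.
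\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}
This paper concerns the rate at which the values of a generic polynomial map at integral points approach a target that is allowed to depend on the map.

Let $F=(F_1,\ldots,F_m):\R^n\to\R^m$ consist of forms of degree $d$, with $n>md$. Ghosh, Gorodnik and Nevo \cite{GGN} asked for which $\kappa$ the system
\begin{equation}\label{eq:system}
\|F(x)-\xi\|<\eps,\quad \|x\|<\eps^{-\kappa}\quad\hbox{with $x\in\Z^n$}
\end{equation}
can be solved as $\eps\to0$. Here and below $\|\cdot\|$ is the maximum norm. About $T^{n-md}$ of the values $F(x)$ with $\|x\|<T$ should fall in a given bounded set. Their Pigeonhole Heuristics therefore predicts that the threshold for reaching all targets is
$$
\kappa_0=\frac{m}{n-md}.
$$

The heuristic is a statement about one map and all targets. In the theorems of \cite{GGN}, however, $\xi$ is fixed first, and the exceptional null set of maps depends on it. This leaves the following problem.

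\begin{question}\label{q}
Does almost every $F$ approximate every target at the rate given by $\kappa_0$?
\end{question}

For linear maps there is a classical answer. By a theorem of Khintchine (see \cite[Ch.~V]{Ca}), for almost every linear $F$ there is $C>0$ such that
\begin{equation}\label{eq:main}
\|F(x)-\xi\|\le C\,\|x\|^{-1/\kappa_0}
\end{equation}
has infinitely many solutions $x\in\Z^n$ for every $\xi\in\R^m$. The proof uses transference, which depends on linearity. We prove the same statement in every degree, with no loss in the exponent and no logarithmic factor.

\subsection{Quadratic forms}
Let $n=p+q\ge3$ with $p,q\ge1$, and let $\mathcal Q(p,q;\Delta)$ be the space of real quadratic forms of signature $(p,q)$ and discriminant $\Delta\neq0$. Here $\kappa_0=1/(n-2)$. By Margulis' theorem \cite{Ma}, $Q(\Z^n)$ is dense in $\R$ unless $Q$ is proportional to a rational form.

For a fixed target the generic rate is well understood. It is shown in \cite[Th.~1.2]{GGN} that when $n=3$, $\kappa>1$ and $\xi$ are given, the system \eqref{eq:system} is solvable for almost every $Q$ and all small $\eps$. The range $\kappa>\kappa_0$ was obtained in all dimensions by Athreya and Margulis \cite{AM} for $\xi=0$, and by Kelmer and Yu \cite{KY} for any fixed $\xi$. Khintchine-type refinements are due to Kleinbock and Skenderi \cite{KS}.

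Bourgain \cite{Bo} considered all targets at once. For generic diagonal ternary forms he reached $\kappa>2$ under the Lindel\"of hypothesis. Ghosh and Kelmer \cite{GK} proved this range unconditionally for generic ternary forms, and Kelmer and Yu \cite{KY} obtained $\kappa>2\kappa_0$ for all $n$. They remark that it is unclear whether the factor $2$ is an artifact of the proof. These results give infinitely many solutions of $|Q(x)-\xi|<\|x\|^{-s}$ for every $\xi$ when $s<(n-2)/2$. We double the exponent and include the endpoint.

\begin{Theorem}\label{th:quad}
For almost every $Q\in\mathcal Q(p,q;\Delta)$ there exists $C=C(Q)$ such that for every $\xi\in\R$ the inequality
$$
|Q(x)-\xi|\le C\,\|x\|^{-(n-2)}
$$
has infinitely many solutions $x\in\Z^n$.
\end{Theorem}

Thus a generic ternary form approximates every real number to within $\eps$ using a vector of size $O(\eps^{-1})$, for arbitrarily small $\eps$.

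\subsection{General polynomial maps}
Let $d\ge2$, $m\ge1$ and $n>md$. We write $\cF$ for the space of $m$-tuples of real forms of degree $d$ in $n$ variables, with Lebesgue measure on the coefficients. Let $\cF^*$ be the open set of those $F$ which have a real zero at which $dF$ has rank $m$. Almost every $F$ outside $\cF^*$ has no non-trivial real zero, and then $F(\Z^n)$ is discrete.

Our main result contains Theorem \ref{th:quad} and also locates the solutions.

\begin{Theorem}\label{th:main}
There exists $\sigma=\sigma(n,m,d)>1$ with the following property. For almost every $F\in\cF^*$ there is $C=C(F)$ such that for every $D\ge1$, every $T\ge T_0(F,D)$ and every $\xi\in\R^m$ with $\|\xi\|\le D$, the inequality \eqref{eq:main} has a solution $x\in\Z^n$ with $T\le\|x\|\le T^{\sigma}$.
\end{Theorem}

The rate is optimal, up to at most a power of a logarithm.

\begin{Prop}\label{p:opt}
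Let $s>1/m$. For almost every $F\in\cF$ and almost every $\xi\in\R^m$, the inequality
$\|F(x)-\xi\|\le\|x\|^{-1/\kappa_0}(\log\|x\|)^{-s}$
has only finitely many integral solutions.
\end{Prop}

Theorem \ref{th:main} may be compared with Dvoretzky's problem \cite{Dv}. Arcs of length $C/j$ with independent uniform centres almost surely cover every point of the circle infinitely often when $C$ is large, and fail to do so when $C$ is small \cite{Sh}. So the values of a generic map cover at the same order as independent points. For a result of this type on lacunary sequences, see \cite{HSSZ}.

Theorem \ref{th:main} gives the optimal rate along a sequence of scales which depends on $\xi$. We do not prove that, for every $\kappa>\kappa_0$, the system \eqref{eq:system} is solvable for all targets and \emph{all} small $\eps$. In that form of Question \ref{q}, our argument shows only that the threshold $2\kappa_0$ is not the true one.

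\begin{Theorem}\label{th:unif}
There exists $\kappa=\kappa(n,m,d)<2\kappa_0$ such that for almost every $F\in\cF^*$, every $D\ge1$ and every $\eps\in(0,\eps_0(F,D))$, the system \eqref{eq:system} is solvable for all $\xi$ with $\|\xi\|\le D$.
\end{Theorem}

\subsection{Outline of the proof}
At height $T$ there are $T^{n-md}$ essentially different targets. We bound the probability that one target is missed at \emph{every} height in a long range, and the bound is small enough to be summed over all targets.

At a given height we consider the integral points close to the projective variety $\{F=0\}$, which has dimension $r=n-m-1$. We begin with very small caps on this variety and a coarse accuracy, at which the target plays no role. We then repeatedly merge caps and sharpen the accuracy. For an arbitrary set of points, such a step retains the expected number of solutions in a cap unless the $1$-jet of $F$ on that cap lies in a sparse set. With caps of size $1/R$, an orthogonality argument shows that the step fails on many caps with probability about $R^{-r}$. This remains true when the leading digits of the coefficients of $F$ are prescribed, so that failure probabilities at different heights multiply. The resulting bound suffices in every case except that of a single quadratic form, where it is exactly critical. There we gain a power of $R$ from the curvature of the quadric.

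Several ideas are borrowed from other settings. The orthogonality argument is modelled on Falconer's estimate for exceptional projections \cite{Fa}, and the comparison of two accuracies on the high--low method \cite{GSW}. Decoupling has been applied to restricted projections, for instance in \cite{GGW}, and the way we iterate it is due to Pramanik and Seeger \cite{PS}. The covering count resembles the dimension estimates for singular systems in \cite{KKLM}. The use of Rogers' formula at the first scale follows \cite{AM,KY}.

\subsection{Structure of the paper}
Section \ref{sec:thin} treats a single merging step for an arbitrary set of points. Section \ref{sec:dev} contains the large deviation estimates, and Section \ref{sec:base} supplies the integral points at the first scale. Theorems \ref{th:quad}, \ref{th:main} and \ref{th:unif} are proved in Section \ref{sec:proof}. Section \ref{sec:opt} gives the short proof of Proposition \ref{p:opt}.

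\section{A general thinning problem}\label{sec:thin}

In this section $r\ge m\ge1$, and implied constants depend only on $r$ and $m$. All cubes have sides parallel to the axes.

A \emph{configuration} is a finite family of points $(y_x,c_x)\in\R^r\times\R^m$. Let $\theta\subset\R^r$ be a cube and $M\ge1$. A subfamily is \emph{$M$-scattered in $\theta$} if its points $y_x$ lie at distance at least $M^{-3}\operatorname{side}(\theta)$ from one another and from the complement of $\theta$. We put
$$
\Lambda(\theta;\rho,M)=\min(1,k/M),
$$
where $k$ is the largest size of a subfamily which is $M$-scattered in $\theta$ and satisfies $\|c_x\|<\rho/2$.

Let $\gamma>0$ be small. Consider parameters $M_0,M_1,\delta$ and an integer $K$ with
\begin{equation}\label{eq:par}
M_0=\gamma^{-(3m+5)},\quad M_0\le M_1\le M_0^2,\quad K\ge M_0^{9m},\quad \delta^m=\frac{M_0}{M_1K^r}.
\end{equation}
In particular $\delta\le 1/K\le\gamma$. Divide $[0,1)^r$ into $K^r$ cubes $\omega$ of side $1/K$, and put $C_0=15rm$. We say that a configuration \emph{drops} if
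$$
\Lambda\big([0,1)^r;\delta,M_0\big)<K^{-r}\sum_\omega\Lambda(\omega;1,M_1)-C_0\gamma .
$$
Let $\cL\simeq\R^{m(r+1)}$ be the space of affine maps $\R^r\to\R^m$. Given a configuration $(y_x,c_x)$, let $\cD\subset\cL$ be the set of $\ell$ for which some configuration $(y_x,c'_x)$ with
$$
\|c'_x-c_x-\ell(y_x)\|\le\gamma\delta\quad\hbox{for all $x$}
$$
drops. This set is semialgebraic.

\begin{Prop}\label{p:thin}
For every configuration, $\cD$ has density $O(\gamma^2)$ in every cube of side $\gamma K$ in $\cL$.
\end{Prop}

\begin{proof}
Put $L=\gamma K\ge1$. After adding an affine function of $y_x$ to $c_x$, we may assume that the cube is centred at $0$. Let the coefficients of $\ell/L$ be independent, with a fixed smooth density which is supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. It suffices to show that $\mathbb P(\ell\in\cD)\ll\gamma^2$. Note that $\ell$ varies by at most $r\gamma$ on each $\omega$.

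\emph{Selection of points.} For each $\omega$, consider the points with $y_x$ at distance at least $M_1^{-3}/K$ from the complement of $\omega$. Among them choose a maximal subfamily $Y_\omega$ in which any two points satisfy
\begin{equation}\label{eq:net}
\|y_x-y_{x'}\|\ge M_1^{-3}/(2K)\quad\hbox{or}\quad\|c_x-c_{x'}\|\ge2r\gamma .
\end{equation}
Divide $\R^m$ into cells of side $\gamma$. Whenever more than $\lceil M_1\rceil$ points of $Y_\omega$ have $c_x$ in one cell, retain only $\lceil M_1\rceil$ of them. Call the resulting family $X_\omega$. It does not depend on $\ell$, and it has $O(M_1\gamma^{-m})$ points with $c_x$ in any unit cube.

Let $\chi_s$ be $s^{-m}$ times the indicator function of $\{\|z\|<s/2\}$. Set
$$
S_{\omega,s}=\frac1{M_1}\sum_{x\in X_\omega}\chi_s\big(c_x+\ell(y_x)\big),\qquad S_s=K^{-r}\sum_\omega S_{\omega,s}.
$$
We use the two values $s=\rho:=1+12r\gamma$ and $s=\delta':=(1-2\gamma)\delta$. A selected point is a \emph{hit} if $\|c_x+\ell(y_x)\|<\delta'/2$. We claim that $\ell\notin\cD$ provided that
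\begin{equation}\label{eq:two}
|S_\rho-S_{\delta'}|\le\gamma\quad\hbox{and the hits are $M_0$-scattered in $[0,1)^r$.}
\end{equation}

Let $(y_x,c'_x)$ be as in the definition of $\cD$, and compute $\Lambda$ for this configuration. Take $k$ points which are $M_1$-scattered in $\omega$ and have $\|c'_x\|<1/2$. By maximality, each of them has a representative in $Y_\omega$ for which both inequalities in \eqref{eq:net} fail, and these representatives are distinct. The cells containing the representatives carry at least $\min(k,M_1)$ points of $X_\omega$. All of these satisfy $\|c_x+\ell(y_x)\|<\frac12+(4r+2)\gamma\le\rho/2$. Hence
$$
S_\rho\ge\rho^{-m}K^{-r}\sum_\omega\Lambda(\omega;1,M_1).
$$
Every hit has $\|c'_x\|<\delta/2$, and the number of hits is $(1-2\gamma)^mM_0S_{\delta'}$. Since $12rm+2m+1\le C_0$, the claim follows.

\emph{Pairs of hits.} Take selected points $x\in X_\omega$, $x'\in X_{\omega'}$ with $\|y_x-y_{x'}\|=s/K>0$. Condition on the slopes of $\ell$ in all directions except one in which this norm is attained. We find that the density $g(z,z')$ of $(\ell(y_x),\,\ell(y_{x'})-\ell(y_x))$ is supported in $\|z\|\ll L$, $\|z'\|\ll\gamma s$, and that
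\begin{equation}\label{eq:dens}
g\ll L^{-m}(\gamma s)^{-m},\qquad\|\nabla_{z'}g\|\ll L^{-m}(\gamma s)^{-m-1}.
\end{equation}
Let the centres of $\omega$ and $\omega'$ be $j/K$ apart. Only pairs with $\|c_x\|\ll L$ and $\|c_x-c_{x'}\|\ll1+j$ contribute below. Their number is
\begin{equation}\label{eq:pairs}
O\big(L^m(1+j)^mM_1^2\gamma^{-2m}\big).
\end{equation}
If $j\ge2$, then $s\asymp j$. Two distinct selected points with $\|y_x-y_{x'}\|<M_1^{-3}/(2K)$ lie in the same $\omega$, and by \eqref{eq:net} they cannot both be hits. So the expected number of pairs of distinct hits in $\omega\times\omega'$ is
$$
\ll\gamma^{-3m}M_0^2K^{-2r}\ \hbox{ if $j\ge2$},\qquad \ll\gamma^{-3m}M_0^2K^{-2r}M_1^{3m}\ \hbox{ if $j\le1$}.
$$
Similarly, the expected number of hits in $\omega$ is $O(\gamma^{-m}M_0K^{-r})$. We sum over the pairs of cubes within $M_0^{-3}$ of each other, and over the cubes within $M_0^{-3}$ of the boundary. By \eqref{eq:par}, the second condition in \eqref{eq:two} fails with probability $O(\gamma^{-3m}/M_0)=O(\gamma^2)$.

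\emph{The variance.} Put $V_\omega=S_{\omega,\rho}-S_{\omega,\delta'}$. The preceding bounds and $S_{\omega,\rho}\ll\gamma^{-m}$ give
$$
\mathbb E V_\omega^2\ll\gamma^{-m}K^r/M_0+\gamma^{-3m}M_1^{3m}\ll\gamma^{-3m}K^r/M_0 .
$$
The function $\chi_\rho-\chi_{\delta'}$ has integral zero, bounded support and bounded $L^1$-norm. So for $j\ge2$, the gradient bound in \eqref{eq:dens} together with \eqref{eq:pairs} gives $|\mathbb E V_\omega V_{\omega'}|\ll\gamma^{-3m-1}/j$. Using Cauchy--Schwarz when $j\le1$, we obtain
$$
\mathbb E(S_\rho-S_{\delta'})^2\ll\gamma^{-3m-1}\big(M_0^{-1}+K^{-1}\log K\big)\ll\gamma^4 .
$$
Thus the first condition in \eqref{eq:two} also fails with probability $O(\gamma^2)$.
\end{proof}

\section{Large deviations for sums over caps}\label{sec:dev}

From now on $r=n-m-1$. Since $n>2m$, we have $r\ge m$. We call $(m,d)=(1,2)$ the \emph{quadratic case}.

The theorems are local in $F$. Fix $F_*\in\cF^*$, assumed non-degenerate in the quadratic case. Write $x=x_1(1,y_x,z_x)$ with $y_x\in\R^r$ and $z_x\in\R^m$. By Euler's identity, after permuting the variables $F_*$ has a zero $(1,y_*,z_*)$ at which $\partial_zF_*$ is invertible. Choose small closed cubes $\cU^+$, $\Theta^+$, $\Theta'$ centred at $F_*$, $y_*$, $z_*$ with the following property. For $F\in\cU^+$ and $y\in\Theta^+$, the equation $F(1,y,z)=0$ has a solution $z_F(y)$ in the middle half of $\Theta'$, analytic in $(F,y)$, and
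\begin{equation}\label{eq:ift}
\|F(1,y,z)\|\asymp\|z-z_F(y)\|\quad\hbox{for $z\in\Theta'$.}
\end{equation}
Let $\cU$ be the middle half of $\cU^+$, and let $\Theta$ be a half-open dyadic cube in the middle half of $\Theta^+$. Implied constants may depend on these choices, except that those in exponents depend only on $n,m,d$.

In the quadratic case the Hessian $\mathsf S=\nabla^2z_{F_*}(y_*)$ is non-degenerate. Indeed, it is a non-zero multiple of the form induced by $F_*$ on $w_*^\perp/\R w_*$, where $w_*=(1,y_*,z_*)$. We take the cubes so small that $\|\nabla^2z_F-\mathsf S\|\le\tau$ throughout, where $\tau>0$ is small in terms of $\mathsf S$. We also require that stereographic projection is a chart on these pieces of the quadrics $\{F=0\}$, uniformly in $F$.

Fix $F_0\in\cU$, and put $w(y)=(1,y,z_{F_0}(y))$ and $f_P=P\circ w$ for $P\in\cF$. For a large power $R$ of $2$, let $\cT_R$ be the set of dyadic cubes $\theta=y_\theta+[0,1/R)^r$ in $\Theta$. Define $J_\theta P\in\cL$ by
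$$
(J_\theta P)(y)=f_P(y_\theta)+R^{-1}\nabla f_P(y_\theta)\,y .
$$
Let $\cP\subset\cF$ consist of the maps $x_1^df(y_x)$, where $f:\R^r\to\R^m$ is a polynomial map of degree at most $2$. On $\cP$ the map $J_\theta$ does not depend on $F_0$. The \emph{spectrum} of a function is the support of its Fourier transform.

\begin{Prop}\label{p:dev}
Let $B\ge2$. For $\theta\in\cT_R$, let $h_\theta$ be a continuous function on $\cL$ with $|h_\theta|\ll1$ and spectrum in $\{B^{-1}\le\|\cdot\|\le B\}$. Put
$$
H(P)=R^{-r}\sum_{\theta\in\cT_R}h_\theta(J_\theta P).
$$
For a subspace $\cV\subset\cF$, let $\mathbf p(\cV)$ be the proportion of $\{P\in\cV:\|P\|\le R^2\}$ on which $|H|\ge1/B$.
\begin{enumerate}
\item[(i)] We have $\mathbf p(\cP)\ll B^{r+2}R^{-r}$.
\item[(ii)] In the quadratic case there is $c_0=c_0(n)>0$ such that $\mathbf p(\cF)\ll R^{-r-c_0}$ whenever $B\le R^{c_0}$.
\end{enumerate}
\end{Prop}

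Part (ii) uses two known results. The first is decoupling for the cone.

\begin{Theorem}[Bourgain--Demeter {\cite[Th.~1.2]{BD}}]\label{th:BD}
For $1\le j\le k$, let $g_j$ be a Schwartz function on $\R^3$ with spectrum in the $O(k^{-2})$-neighbourhood of
$\{\lambda(1,s,s^2):\ \frac12\le\lambda\le2,\ \frac{j-1}k\le s\le\frac jk\}$. Then for every $\epsilon>0$,
$$
\Big\|\sum_jg_j\Big\|_{L^6}\ll_\epsilon k^\epsilon\Big(\sum_j\|g_j\|_{L^6}^2\Big)^{1/2}.
$$
\end{Theorem}

By Fubini's theorem and Minkowski's inequality, the same bound holds on a larger space if the restrictions of the frequencies to some three-dimensional subspace satisfy the hypothesis.

The second is the Remez inequality \cite{BG}: a polynomial of degree at most $4$ with coefficient norm $1$ has absolute value at most $\epsilon$ on a subset of measure $O(\epsilon^{1/4})$ of a fixed ball. In the quadratic case, $f_P$ is such a polynomial in stereographic coordinates, up to a scalar and a fixed positive smooth factor. Hence for $f_P\ne0$,
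\begin{equation}\label{eq:remez}
\big|\{y\in\Theta:\ |f_P(y)|\le\epsilon\|f_P\|_{C^1(\Theta)}\}\big|\ll\epsilon^{1/4}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:dev}]
Let $\cV=\cP$ in (i) and $\cV=\cF$ in (ii). Fix a Schwartz function $\varphi$ on $\cV$ with compact spectrum and $|\varphi(P)|\ge1$ for $\|P\|\le1$. Put
$$
\|G\|_q^q=R^{-2\dim\cV}\int_\cV|\varphi(P/R^2)G(P)|^q\,dP .
$$
Every frequency $\zeta\in\cV^*$ of $\varphi(P/R^2)h_\theta(J_\theta P)$ has the form
\begin{equation}\label{eq:freq}
\zeta(P)=\alpha\cdot f_P(y_\theta)+R^{-1}\beta\cdot\nabla f_P(y_\theta)+O(R^{-2}\|P\|),
\end{equation}
with $(\alpha,\beta)$ in the spectrum of $h_\theta$.

We first show that a given $\zeta$ arises from $O(B^r)$ cubes. Fix one such cube $\theta$. Restrict to one of the $m$ components in which $\max(|\alpha|,\|\beta\|)\ge1/B$, so that now $\alpha\in\R$ and $\beta\in\R^r$. Let $\theta'$ be another such cube, and put $k=R(y_\theta-y_{\theta'})\in\Z^r\setminus\{0\}$ and $v=\beta+\alpha k/2$. Test \eqref{eq:freq} for both cubes on $f_P=R^2(y-y_{\theta'})_i(y-y_{\theta'})_j$. This gives $k_iv_j+k_jv_i=O(1)$ for all $i,j$, whence $\|k\|\|v\|\ll1$. If $|\alpha|\|k\|\le\|\beta\|$, then $\|v\|\ge\|\beta\|/2\ge1/(2B)$, so $\|k\|\ll B$. Otherwise $|\alpha|\|k\|\ge1/B$, so $\|k+2\beta/\alpha\|\ll B$. This leaves $O(B^r)$ values of $k$.

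Let $H_\cS$ be the part of $H$ coming from a union of cubes $\cS\subset\Theta$ of volume $|\cS|$. Plancherel's theorem and the bound $|H_\cS|\ll|\cS|$ give
\begin{equation}\label{eq:L2}
\|H_\cS\|_2^2\ll B^rR^{-r}|\cS|,\qquad\|H_\cS\|_6^6\ll B^rR^{-r}|\cS|^5 .
\end{equation}
The first estimate proves (i). By the second, if $\Theta$ is cut into $k$ such sets of equal volume, then
\begin{equation}\label{eq:L6}
\Big(\sum_\cS\|H_\cS\|_6^2\Big)^3\ll B^rR^{-r}k^{-2}.
\end{equation}

We turn to (ii). Let $c>0$ be small in terms of $n$, and assume that $B\le R^{c/2}$ and $R$ is large. A smooth partition of unity in $(\alpha,\beta)$ splits each $h_\theta$ into $O(\log R)$ uniformly bounded pieces of two kinds:
\begin{itemize}
\item \emph{high} pieces, on which $\frac12\le\alpha/\alpha_*\le2$ for some $\alpha_*$ with $|\alpha_*|\gg R^{c-1}$;
\item \emph{low} pieces, on which $|\alpha|\le R^{c-1}$, $\frac12\le\|\beta\|/\beta_*\le2$ with $B^{-1}\ll\beta_*\ll B$, and $\beta/\|\beta\|$ is within $\tau$ of a unit vector $\beta_0$.
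\end{itemize}
The partition is the same for all $\theta$. It suffices to treat one piece, still denoted by $h_\theta$, with the threshold $1/B$ replaced by $1/B'$, where $B'\asymp B\log R$. The bounds \eqref{eq:L2} and \eqref{eq:L6} remain valid.

\smallskip
\emph{Case 1: a high piece.} Let $s$ be the first coordinate of $y$, measured from the corner of $\Theta$. On the three forms with $f_P=1,s,s^2$, the frequencies \eqref{eq:freq} divided by $\alpha_*$ equal $(\alpha/\alpha_*)(1,s,s^2)+O(R^{-c/2})$, with $s$ evaluated at $y_\theta$. Theorem \ref{th:BD} decouples $H$ into $k\asymp R^{c/4}$ dyadic strips. By \eqref{eq:L6},
$$
\|H\|_6^6\ll B^rR^{-r-c/4}.
$$

\emph{Case 2: a low piece, with $r=1$.} Let $I\subset\Theta$ be a dyadic interval with left endpoint $y_0$ and length $\lambda\in[R^{-1/3},R^{-4c}]$. Put $s=y-y_0$ and $z=z_{F_0}$. There are forms $P_0,P_1,P_2$ with bounded coefficients such that
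$$
f_{P_0}=s,\qquad f_{P_1}=\frac{s^2}2,\qquad f_{P_2}=\frac{2s\,\big(z(y)-z(y_0)-z'(y_0)s\big)}{3z''(y_0)}=\frac{s^3}3+O(s^4).
$$
For $\theta\subset I$, the values of $R\zeta/\beta_*$ on $P_0$, $P_1/\lambda$, $P_2/\lambda^2$ are
$$
\frac{\beta}{\beta_*}\Big(1,\frac s\lambda,\frac{s^2}{\lambda^2}\Big)+O\Big(R^{2c}\lambda+\frac{B}{R\lambda^2}\Big).
$$
The error is $O(\lambda^{1/2})$, and $\beta$ has constant sign. So Theorem \ref{th:BD} decouples $H_I$ into dyadic intervals of length $\asymp\lambda^{5/4}$. We first pass to intervals of length $\asymp R^{-4c}$ by the triangle inequality. A bounded number of decoupling steps then leads to intervals shorter than $R^{-1/3}$, and \eqref{eq:L6} gives
$$
\|H\|_6^6\ll R^{-r-2/3+O(c)}.
$$

\emph{Case 3: a low piece, with $r\ge2$.} In this case $|\cdot|$ denotes the Euclidean norm. The polynomial $|e\wedge\beta_0|^2\,\mathsf S(e,\beta_0)\,\mathsf S(e,e)$ in $e$ is non-zero and has degree $5$. By compactness in $\beta_0$, there is $e\in\{0,\ldots,5\}^r$ at which all three factors are bounded away from zero in terms of $\mathsf S$ alone.

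Cut $\Theta$ into dyadic blocks of side $1/R_1$, where $R_1\asymp R^c$. If $|H(P)|\ge1/B'$, then $\gg R_1^r/B'$ blocks $\cS$ satisfy $|H_\cS(P)|\ge R_1^{-r}/(2B')$. The blocks fall into $O(R_1^{r-1})$ progressions of step $e/R_1$. Hence two of these blocks, $\cS_1$ and $\cS_2$, differ by a translation $\lambda e$ with $\lambda\gg1/B'$. We shall prove that for every pair in such a position,
\begin{equation}\label{eq:bil}
\|H_{\cS_1}H_{\cS_2}\|_2^2\ll R^{-r-1/4+O(c)}.
\end{equation}
There are $R^{O(c)}$ pairs, so the proportion of $P$ with $|H(P)|\ge1/B'$ is then at most $R^{-r-1/4+O(c)}$.

By Plancherel's theorem, \eqref{eq:bil} follows once we show that a given frequency arises from at most $R^{r-1/4+O(c)}$ pairs $\theta_1\subset\cS_1$, $\theta_2\subset\cS_2$. Multiply frequencies by $R$ and identify them with symmetric matrices through the trace pairing. With $y_i=y_{\theta_i}$, the frequencies belonging to such a pair are
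\begin{equation}\label{eq:zeta}
\zeta=\sum_{i=1}^2\big(w_iv_i^t+v_iw_i^t\big)+O(R^{-1}),\qquad w_i=w(y_i),\quad v_i=\frac{R\alpha_i}2w_i+\partial_{\beta_i}w(y_i).
\end{equation}
Here $|v_i|\ll R^c$ and $y_2-y_1=\lambda(e+o(1))$.

We check that these vectors are in general position. Form the matrix with rows $w_2-w_1$, $\partial_{\beta_1}w(y_1)$, $\partial_{\beta_2}w(y_2)$, omitting its first column, which is zero. Apply the shear $z\mapsto z-\nabla z_{F_0}(y_1)y$. Divide the rows by $\lambda$, $\|\beta_1\|$, $\|\beta_2\|$ respectively, and then the last column by $\lambda$. The result is
$$
\begin{pmatrix} e&\frac12\mathsf S(e,e)\\ \beta_0&0\\ \beta_0&\mathsf S(e,\beta_0)\end{pmatrix}+O(\tau).
$$
By the choice of $e$, and since $\tau$ is small, some $3\times3$ minor containing the last column is bounded away from zero. So is the upper right entry. Since $F_0(w_2-w_1)=-\nabla F_0(w_1)\cdot(w_2-w_1)$, we deduce that
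\begin{equation}\label{eq:gen}
|w_1\wedge v_1\wedge w_2\wedge v_2|\ge R^{-O(c)},\qquad|F_0(w_2-w_1)|\gg|w_2-w_1|^2 .
\end{equation}

Fix $\zeta$ and one representation \eqref{eq:zeta}, marked by a superscript $0$. By \eqref{eq:gen} there is a linear map $\pi:\R^n\to\R^4$ of norm at most $R^{O(c)}$ which sends $w_1^0,v_1^0,w_2^0,v_2^0$ to the standard basis. Let $\Omega$ be the block diagonal matrix with two blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For any representation of $\zeta$, the matrix $Z=(\pi w_1,\pi v_1,\pi w_2,\pi v_2)$ satisfies $Z\Omega Z^t=\Omega+\mathcal E$ with $\|\mathcal E\|\le R^{-1+O(c)}$. Therefore $Z^t(\Omega+\mathcal E)^{-1}Z=\Omega$. The upper left entry shows that the form $G(x)=(\pi x)^t\Omega(\pi x)$ satisfies $|G(w_1)|\le R^{-1+O(c)}$. Hence $|f_G|\le R^{-1+O(c)}$ on all of $\theta_1$. On the other hand, the derivative of $f_G$ at $y_1^0$ along $\beta_1^0$ equals $2$, so $\|f_G\|_{C^1}\ge R^{-O(c)}$. By \eqref{eq:remez} there are at most $R^{r-1/4+O(c)}$ possibilities for $\theta_1$.

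Now fix $\theta_1$ as well, and let $\Pi x=x-x_1w_1$. Then
$$
\Pi\zeta\Pi^t=\bar w\bar v^t+\bar v\bar w^t+O(R^{-1}),\qquad\bar w=w_2-w_1,\quad\bar v=\Pi v_2,
$$
and $|\bar w\wedge\bar v|\ge R^{-O(c)}$ by \eqref{eq:gen}. Suppose that $\bar w',\bar v'$ come from another representation with the same $\theta_1$. Restricting to the orthogonal complement of $\bar w'$, we see that the lengths of the projections of $\bar w$ and $\bar v$ have product $O(R^{-1})$. One of these lengths is at least $R^{-O(c)}$. So the line $\R\bar w'$ is within angle $R^{-1+O(c)}$ of $\R\bar w$ or of $\R\bar v$. Finally, if $o$ is a unit vector along $w_2-w_1$, then
$$
w_2=w_1-\frac{\nabla F_0(w_1)\cdot o}{F_0(o)}\,o,
$$
and $|F_0(o)|\gg1$ by \eqref{eq:gen}. Thus $w_2$ is a Lipschitz function of the line $\R o$, which leaves $R^{O(c)}$ possibilities for $\theta_2$. This proves \eqref{eq:bil}.

\smallskip
Fix $c$ so small that Cases 2 and 3 save a power of $R$, and then take $c_0$ sufficiently small in terms of $c$. Chebyshev's inequality gives (ii).
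\end{proof}

\section{Integral points near the zero locus}\label{sec:base}

We now fix the scales. Put
$$
\nu=2+\frac rm,\qquad b=\frac{m\nu(n-md)}n,\qquad T_t=2^{m\nu t/n},\qquad\eps_t=T_t^{-1/\kappa_0}=2^{-bt/m}.
$$
A direct computation gives
\begin{equation}\label{eq:crit}
r-b=m\Big(\frac{d(n+m-1)}n-2\Big)\ge0,
\end{equation}
with equality exactly in the quadratic case.

Let $\eta>0$ be small in terms of $n,m,d$, and let $u_0$ be a large integer, chosen last. Define
$$
u_{i+1}=u_i+\lceil\eta u_i\rceil,\qquad R_i=2^{u_i},\qquad\gamma_i=R_i^{-\eta^2},\qquad M_i=\gamma_i^{-(3m+5)},
$$
and $\rho_{t,i}=(M_iR_i^r)^{1/m}2^{-\nu t}$ for integers $t>u_0$. Using \eqref{eq:crit} for the last relation, we have
\begin{equation}\label{eq:rho}
T_t^nR_i^{-r}\rho_{t,i}^m=M_i,\quad\ \rho_{t,i}R_i^2=M_i^{1/m}2^{-\nu(t-u_i)},\quad\ \rho_{t,i}T_t^d\ge M_i^{1/m}\eps_{t-u_i}.
\end{equation}

To $F$, $\xi$ and $t$ we attach the configuration $(y_x,e_x(F,\xi))$, where
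$$
e_x(F,\xi)=\frac{F(x)-\xi}{x_1^d},\qquad x\in\Z^n,\quad T_t\le x_1\le2T_t,\quad y_x\in\Theta,\quad z_x\in\Theta'.
$$
Let $\Lambda_{t,i}(F,\xi)$ be the average of $\Lambda(\theta;\rho_{t,i},M_i)$ over $\theta\in\cT_{R_i}$. Let $I(t)$ be the least $i$ with $u_i\ge t$.

\begin{Prop}\label{p:base}
There is $\lambda_0>0$, independent of $\eta$ and $u_0$, such that for almost every $F\in\cU$, every $D\ge1$ and all $t\ge t_0(F,D)$,
$$
\Lambda_{t,I(t)}(F,\xi)\ge\lambda_0\quad\hbox{whenever $\|\xi\|\le D$.}
$$
\end{Prop}

\begin{proof}
We use the formulas of Siegel and Rogers \cite{Si,Ro} for a Haar-random unimodular lattice in $\R^n$, $n\ge3$. The mean of $\sum f(v)$ over primitive vectors is $\zeta(n)^{-1}\int f$. The mean of $\sum f(v,v')$ over primitive vectors with $v'\ne\pm v$ is $\zeta(n)^{-2}\iint f$.

We omit the indices $t$ and $I(t)$. Since $u-t\le\eta t+1$, we have $\rho\le R^{-2+O(\eta)}$ by \eqref{eq:rho}. In particular $\rho=o(M^{-3}/R)$. Let $\Theta''$ be the cube concentric with $\Theta^+$ and of three quarters its side. For $F_0\in\cU^+$ and $y\in\Theta''$, put
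$$
\mathcal A_y=\Big\{v_1(1,y',z):\ \tfrac54T\le v_1\le\tfrac74T,\ \ \|y'-y\|\le\tfrac1{20R},\ \ \|z-z_{F_0}(y')\|\le c\rho\Big\},
$$
where $c>0$ is a small constant. By \eqref{eq:rho} this set has volume $4\zeta(n)\lambda_0M$ for a constant $\lambda_0\in(0,\frac12)$.

Let $\mathcal O$ be a small neighbourhood of the identity in $\mathrm{SL}_n(\R)$. Call $(g,y)$ \emph{poor} if $g\Z^n$ has fewer than $2\lambda_0M$ primitive vectors in $\mathcal A_y$, or has two such vectors whose coordinates $y'$ are within $3M^{-3}/R$. The number of primitive vectors in $\mathcal A_y$ has mean and variance $4\lambda_0M$, and the mean number of close pairs is $O(M^{2-3r})$. So for each $y$, the poor $g\in\mathcal O$ have measure $O(1/M)$.

Call $\theta\in\cT_R$ \emph{deficient} for $F$ if $\Lambda(\theta;\rho/2,M)<2\lambda_0$ for the configuration with $\xi=0$. Let $\delta_t(F)$ be the proportion of deficient cubes. Suppose that $F=F_0\circ g$ with $g\in\mathcal O$, and let $\Phi(y')$ be the $y$-coordinate of $g^{-1}(1,y',z_{F_0}(y'))$. The map $\Phi$ is $C^1$-close to the identity. We may thus assume that it distorts distances by a factor at most $2$ and that $\Phi(\Theta'')\supset\Theta$. For $v\in\mathcal A_y$ and large $t$, the vector $x=g^{-1}v$ satisfies
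$$
T\le x_1\le2T,\qquad z_x\in\Theta',\qquad y_x=\Phi(y')+O(\rho),\qquad\|F(x)\|<\rho x_1^d/4 .
$$
Consequently, if $\theta$ is deficient, then $(g,y)$ is poor whenever $\Phi(y)$ is within $1/(10R)$ of the centre of $\theta$. This shows that
$$
\delta_t(F_0\circ g)\ll\big|\{y\in\Theta'':\ (g,y)\hbox{ is poor}\}\big|.
$$
Integrate over $g\in\mathcal O$ and $F_0\in\cU^+$. Composition with $g$ preserves Lebesgue measure on $\cF$, and $\cU\subset\cU^+\circ g$. Hence $\int_\cU\delta_t\ll1/M\le2^{-\eta^2t}$, and $\delta_t(F)\to0$ for almost every $F\in\cU$.

Finally, $\rho T^d\ge M^{1/m}\to\infty$ by \eqref{eq:rho}. So for large $t$, replacing $0$ by $\xi$ moves each $e_x$ by less than $\rho/4$. Thus $\Lambda_{t,I(t)}(F,\xi)\ge2\lambda_0(1-\delta_t(F))\ge\lambda_0$.
\end{proof}

\section{Proofs of Theorems \ref{th:quad}, \ref{th:main} and \ref{th:unif}}\label{sec:proof}

For $u_i<t$, let $E(\xi,t,i)$ be the set of $F\in\cU$ such that
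$$
\Lambda_{t,i}(F,\xi')<\Lambda_{t,i+1}(F,\xi')-(C_0+1)\gamma_i
$$
for some $\xi'$ with $\|\xi'-\xi\|\le\eps_{t-u_i}$. We call $i$ \emph{short} for $t$ if $u_i\le\frac{11}{20}t$, and \emph{long} if $\frac{11}{20}t<u_i<t$. Put $N=\dim\cF$.

\begin{Prop}\label{p:cover}
There is $A_1=A_1(n,m,d)>b$ such that the following holds when $\eta$ is small and $u_0$ is large. Let $\|\xi\|\le D$, $t\ge t_0(D)$ and $u=u_i<t$. Then the part of $E(\xi,t,i)$ in any cube of side $2^{-\nu(t-u)}$ can be covered by at most $2^{(N\nu-r+1/10)u}$ cubes of side $2^{-\nu t}$. If $i$ is short, it can be covered by at most $2^{(N\nu-A_1)u}$ such cubes.
\end{Prop}

\begin{proof}
Write $R=R_i$, $\gamma=\gamma_i$, $K=R_{i+1}/R_i$, $\rho'=\rho_{t,i+1}$ and $\delta=\rho_{t,i}/\rho'$. Then \eqref{eq:par} holds with $M_i,M_{i+1}$ in place of $M_0,M_1$. Also $K$, $\gamma^{-1}$ and $\delta^{-1}$ are at most $R^{O(\eta)}$. Put $s=\gamma^2\delta$ and $W=2^{-\nu(t-u)}/\rho'$. By \eqref{eq:rho}, $W=\delta M_i^{-1/m}R^2$ and
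\begin{equation}\label{eq:W}
R^{2-O(\eta)}\le W\le sR^2,\qquad2^{-\nu t}\le s\rho',\qquad\eps_{t-u}T_t^{-d}\le s\rho'.
\end{equation}
Let $E$ be the set to be covered, and let $\tilde E$ be its $2^{-\nu t}$-neighbourhood. It suffices to bound the measure of $\tilde E$, because $E$ meets at most $2^{N\nu t}|\tilde E|$ cubes of a grid of side $2^{-\nu t}$.

Fix $F_0\in\tilde E$. For $\theta\in\cT_R$, let $\cD_\theta\subset\cL$ be the set of Section \ref{sec:thin} for the configuration
$$
\big(R(y_x-y_\theta),\ e_x(F_0,\xi)/\rho'\big),\qquad y_x\in\theta .
$$
Suppose that $F_0+\rho'P\in\tilde E$, so that $\|P\|\ll W$. Take $F'\in E$ within $2^{-\nu t}$ of this map, and a corresponding $\xi'$. Since $0\le\Lambda\le1$, the rescaled configuration of $(F',\xi')$ drops on more than a proportion $\gamma$ of the cubes $\theta$. By \eqref{eq:W},
$$
e_x(F',\xi')/\rho'=e_x(F_0,\xi)/\rho'+P(1,y_x,z_x)+O(s).
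$$
If $P\in\cP$, then Taylor's formula and \eqref{eq:W} give
\begin{equation}\label{eq:taylor}
P(1,y_x,z_x)=(J_\theta P)\big(R(y_x-y_\theta)\big)+O(s)\quad\hbox{for $y_x\in\theta$.}
\end{equation}
As $s=\gamma\cdot\gamma\delta$ and $\gamma$ is small, $\cD_\theta$ contains the $s$-neighbourhood of $J_\theta P$ for each of these cubes.

Choose Schwartz functions $\phi$ and $\psi$ on $\cL$ as follows. The function $\phi$ is non-negative, has compact spectrum, and is at least $1$ on the unit ball. The Fourier transform of $\psi$ equals $1$ on the unit ball. With subscripts denoting $L^1$-preserving dilations, put
$$
g_\theta=1_{\cD_\theta}*\phi_s,\qquad h_\theta=g_\theta-g_\theta*\psi_{\gamma K}.
$$
These $h_\theta$ satisfy the hypotheses of Proposition \ref{p:dev} with $B=R^{O(\eta)}$. By Proposition \ref{p:thin}, $g_\theta*\psi_{\gamma K}=O(\gamma^2)$ uniformly. Moreover $g_\theta\ge0$, and $g_\theta(J_\theta P)\ge1$ for more than a proportion $\gamma$ of the cubes. Hence $H(P)\gg\gamma$, and we may choose $B$ so that $H(P)\ge1/B$.

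Proposition \ref{p:dev}(i) now bounds every slice of $\tilde E$ parallel to $\cP$. Passing from the radius $R^2$ to $W$ costs a factor $R^{O(\eta)}$. By Fubini's theorem,
$$
|\tilde E|\ll R^{-r+O(\eta)}\,2^{-N\nu(t-u)}.
$$
This proves the first assertion. By \eqref{eq:crit} it also proves the second outside the quadratic case, with $A_1=(r+b)/2$.

In the quadratic case $\nu=n$ and $T_t=2^t$. Let $i$ be short, and take $F_0\in E$. Then $R^{-2}\ge2^{-1.1t}$, while $\rho'\le2^{-\nu(t-u)}\le2^{-1.35t}$. Thus if $t\ge t_0(D)$, a point with $|F_0(1,y_x,z_x)|>R^{-2}$ has $|e_x(F',\xi')|>\rho'$ for all $F',\xi'$ as above. Such points do not affect the drops, and we delete them before defining $\cD_\theta$. By \eqref{eq:ift}, the remaining points satisfy $|z_x-z_{F_0}(y_x)|\ll R^{-2}$. For them \eqref{eq:taylor} holds for every $P\in\cF$ with $\|P\|\ll W$. The same argument, with Proposition \ref{p:dev}(ii), gives
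$$
|\tilde E|\ll R^{-r-c_0+O(\eta)}\,2^{-N\nu(t-u)}.
$$
We take $A_1=r+c_0/2>b$.
\end{proof}

Fix $\eta$ as in Proposition \ref{p:cover}, and put $A=(A_1+b)/2>b$. Take $u_0$ so large that also
\begin{equation}\label{eq:u0}
(C_0+1)\sum_i\gamma_i<\lambda_0,\qquad\sum_i2^{-(A_1-A)u_i}\le\frac12 .
\end{equation}
None of these choices depends on $D$. For integers $t_1<t_2$, let
$$
E(\xi;t_1,t_2)=\bigcap_{t_1<t\le t_2}\ \bigcup_{i\text{ short for }t}E(\xi,t,i).
$$

\begin{Prop}\label{p:chain}
If $\|\xi\|\le D$ and $t_1\ge t_0(D)$, then $|E(\xi;t_1,t_2)|\ll2^{-A(t_2-t_1)}$.
\end{Prop}

\begin{proof}
Given $F$ in this set, put $s_0=t_2$. As long as $s_j>t_1$, choose an index $i_j$, short for $s_j$, with $F\in E(\xi,s_j,i_j)$, and put $s_{j+1}=s_j-u_{i_j}$. The process ends at some $s_k$ with $0<s_k\le t_1$.

Fix the sequence $(i_0,\ldots,i_{k-1})$. Cover $\cU$ by $O(2^{N\nu s_k})$ cubes of side $2^{-\nu s_k}$, and apply Proposition \ref{p:cover} successively for $t=s_{k-1},\ldots,s_0$. It follows that the maps $F$ with this sequence form a set of measure
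$$
\ll\prod_j2^{-A_1u_{i_j}}\le2^{-A(t_2-t_1)}\prod_j2^{-(A_1-A)u_{i_j}}.
$$
By \eqref{eq:u0}, the sum of the last product over all non-empty finite sequences is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Countably many cubes $\cU$ cover almost all of $\cF^*$. So it is enough to treat one cube $\cU$ and one integer $D$, with a constant $C$ independent of $D$. For $t\ge0$, let $\Xi_t$ be an $\eps_t$-dense subset of $[-D,D]^m$ with $O_D(2^{bt})$ elements.

We first exclude the long indices. By Proposition \ref{p:cover} and \eqref{eq:crit}, the union of the sets $E(\xi,t,i)$ over long $i$ and $\xi\in\Xi_{t-u_i}$ has measure
$$
\ll_D\sum_{i\text{ long}}2^{r(t-u_i)-(r-1/10)u_i}\le t\,2^{-t/25}.
$$
This is summable in $t$. By the Borel--Cantelli lemma, for almost every $F$, all large $t$, all $\|\xi\|\le D$ and all long $i$,
\begin{equation}\label{eq:step}
\Lambda_{t,i}(F,\xi)\ge\Lambda_{t,i+1}(F,\xi)-(C_0+1)\gamma_i .
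\end{equation}
We restrict to such $F$, and require also the conclusion of Proposition \ref{p:base}.

Suppose that $t$ is large and that \eqref{eq:step} holds for all short $i$ as well. Adding these inequalities for $0\le i<I(t)$ and using \eqref{eq:u0}, we get $\Lambda_{t,0}(F,\xi)>0$. Hence there is $x\in\Z^n$ with
\begin{equation}\label{eq:sol}
T_t\le\|x\|\ll T_t,\qquad\|F(x)-\xi\|\le(2T_t)^d\rho_{t,0}=2^d(M_0R_0^r)^{1/m}\,\eps_t .
\end{equation}
This $x$ solves \eqref{eq:main} with a constant $C$ that does not depend on $\xi$, $t$ or $D$.

Since $A>b$, there is an integer $\sigma_1$ with $A(\sigma_1-1)>b\sigma_1$. Put $t_2=\sigma_1t_1$. By Proposition \ref{p:chain},
$$
\sum_{\xi_0\in\Xi_{t_2}}|E(\xi_0;t_1,t_2)|\ll_D2^{-(A(\sigma_1-1)-b\sigma_1)t_1},
$$
which is summable in $t_1$. So almost every $F$ lies in none of these sets once $t_1$ is large. Given $\xi$ with $\|\xi\|\le D$, choose $\xi_0\in\Xi_{t_2}$ within $\eps_{t_2}$ of it. There is $t\in(t_1,t_2]$ such that $F\notin E(\xi_0,t,i)$ for every short $i$. As $\eps_{t_2}\le\eps_{t-u_i}$, the inequality \eqref{eq:step} holds for $\xi$ and every short $i$, and we obtain \eqref{eq:sol}.

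Finally, for large $T$ choose $t_1$ with $T_{t_1}\le T<T_{t_1+1}$. The solution just found satisfies $T\le\|x\|\ll T^{\sigma_1}$. The theorem follows with $\sigma=\sigma_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quad}]
Every non-degenerate indefinite quadratic form lies in $\cF^*$. By Theorem \ref{th:main}, the required property holds for Lebesgue almost every form of signature $(p,q)$. As it concerns all targets, the property is invariant under $Q\mapsto\lambda Q$ for $\lambda>0$. Hence it holds for almost every form of any given discriminant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unif}]
Choose $\sigma_2\in(1,2)$ with $A(\sigma_2-1)>b$, and put $t_2=\lceil\sigma_2t_1\rceil$. We repeat the proof of Theorem \ref{th:main} with the coarser set $\Xi_{t_1}$. The sets $E(\xi_0;t_1,t_2)$ with $\xi_0\in\Xi_{t_1}$ have total measure $O_D(2^{-(A(\sigma_2-1)-b)t_1})$. So for almost every $F$ and all large $t_1$, each $\xi_0\in\Xi_{t_1}$ admits a solution of \eqref{eq:sol} with some $t\in(t_1,t_2]$. Thus for every $\|\xi\|\le D$ there is $x\in\Z^n$ with
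$$
\|F(x)-\xi\|\ll\eps_{t_1},\qquad\|x\|\ll T_{t_2}\ll\eps_{t_1}^{-\sigma_2\kappa_0}.
$$
Any $\kappa\in(\sigma_2\kappa_0,2\kappa_0)$ therefore has the required property.
\end{proof}

\section{More on the optimality of the rate}\label{sec:opt}

\begin{proof}[Proof of Proposition \ref{p:opt}]
Fix $\xi$ and a cube in $\cF$. Given $x\in\Z^n$ with $\|x\|\ge2$, choose $j$ with $|x_j|=\|x\|$, and integrate first over the coefficients of $x_j^d$ in $F_1,\ldots,F_m$. The maps in the cube for which $x$ solves the inequality form a set of measure
$$
\ll\big(\|x\|^{-d-1/\kappa_0}(\log\|x\|)^{-s}\big)^m=\|x\|^{-n}(\log\|x\|)^{-sm}.
$$
This is summable over $x$ because $sm>1$. The Borel--Cantelli lemma and Fubini's theorem complete the proof.
\end{proof}

By scaling, the proposition also holds for almost every $Q\in\mathcal Q(p,q;\Delta)$. Comparison with independent points suggests that the constant $C$ in Theorems \ref{th:quad} and \ref{th:main} cannot be taken arbitrarily small. We have not proved this.

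\begin{thebibliography}{99}

\bibitem{AM} J.~S. Athreya and G.~A. Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. 12 (2018), 9--16.

\bibitem{Bo} J. Bourgain, \emph{A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J. Math. 215 (2016), 503--512.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{Ca} J.~W.~S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{Dv} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. USA 42 (1956), 199--203.

\bibitem{Fa} K.~J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika 29 (1982), 109--115.

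\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. 12 (2024).

\bibitem{GGN} A. Ghosh, A. Gorodnik and A. Nevo, \emph{Optimal density for values of generic polynomial maps}, Amer. J. Math. 142 (2020); arXiv:1801.01027.

\bibitem{GK} A. Ghosh and D. Kelmer, \emph{A quantitative Oppenheim theorem for generic ternary quadratic forms}, J. Mod. Dyn. 12 (2018), 1--8.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019), 1844--1863.

\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G.~A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017), 253--277.

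\bibitem{KY} D. Kelmer and S. Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1812.04541.

\bibitem{KS} D. Kleinbock and M. Skenderi, \emph{Inhomogeneous Diophantine approximation for generic homogeneous functions}, Int. J. Number Theory 19 (2023).

\bibitem{Ma} G.~A. Margulis, \emph{Formes quadratiques ind\'efinies et flots unipotents sur les espaces homog\`enes}, C. R. Acad. Sci. Paris S\'er. I Math. 304 (1987), 249--253.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem{Ro} C.~A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{Sh} L.~A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. 11 (1972), 328--345.

\bibitem{Si} C.~L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945), 340--347.

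\end{thebibliography}
\end{document}
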